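\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}

\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of uniqueness of the minimal lamination]{A short proof of uniqueness of the minimal unstable lamination for discretized Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guelman and Martinchich proved that a discretization of a transitive Anosov flow has only one minimal unstable lamination, unless the flow is orbit equivalent to a suspension. We give a simpler proof. Its central step is an extremal argument: one looks at a nearly longest center arc that starts in one minimal lamination and avoids another. The proof applies without change to attracting basic pieces, and it also yields the corresponding theorem for skew-products.
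\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a partially hyperbolic diffeomorphism of a closed connected manifold $M$, with splitting $TM=E^s\oplus E^c\oplus E^u$ and $\dim E^c=1$. One calls $f$ a \emph{discretized Anosov flow} when
$$f(x)=\varphi_{\tau(x)}(x)$$
for a topological Anosov flow $\varphi_t$ and a continuous function $\tau:M\to\R_{>0}$. Time one maps of Anosov flows and their $C^1$-small perturbations are the basic examples.

A \emph{minimal unstable lamination} is a minimal set of the strong unstable foliation $\W^u$. Every quasi-attractor contains one, so counting these sets bounds the number of quasi-attractors. This note gives a short proof of the uniqueness theorems of Guelman and Martinchich \cite{GM}, which we now recall.

\subsection{Transitive flows}

For the time one map of the suspension of a hyperbolic toral automorphism, each torus fiber is a minimal unstable lamination. The main theorem of \cite{GM} says that, among transitive flows, only suspensions allow more than one.

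\begin{thmA}
If the flow $\varphi_t$ of a discretized Anosov flow $f$ is transitive and is not orbit equivalent to a suspension, then $\W^u$ has exactly one minimal set.
\end{thmA}

\begin{cor}\label{cor}
Such a diffeomorphism has exactly one quasi-attractor.
\end{cor}

Before \cite{GM}, Bonatti and Guelman \cite{BG} had proved uniqueness of the attractor under Axiom A. Rodriguez Hertz and Ures \cite{HU} had obtained Theorem A near time one maps, using an accessibility property.

\subsection{Non-transitive flows}

Without transitivity, the statement holds attractor by attractor.

\begin{thmAp}
Let $f$ be a discretized Anosov flow and let $\Lambda$ be an attracting basic piece of its flow $\varphi_t$. If $\varphi_t|_\Lambda$ is not orbit equivalent to a suspension, then $\Lambda$ contains exactly one minimal unstable lamination.
\end{thmAp}

\subsection{Skew-products}

A foliation by circles is \emph{virtually trivial} if its lift to some finite cover is homeomorphic to the foliation of a product $Y\times S^1$ by the circles $\{y\}\times S^1$. The next theorem of \cite{GM} extends a three-dimensional result of Hammerlindl and Potrie \cite{HP}.

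\begin{thmB}
Let $f$ be partially hyperbolic, with an invariant center foliation $\W^c$ by circles of uniformly bounded length. Assume that $f$ acts transitively on $M/\W^c$ and that $\W^c$ is not virtually trivial. Then $f$ has exactly one minimal unstable lamination and exactly one quasi-attractor.
\end{thmB}

\subsection{Comparison with earlier proofs}

We keep the outline of \cite{GM}, which goes back to \cite{BG}. Minimal laminations meet all long center arcs; two of them determine a map to the circle that winds along the center leaves; and Schwartzman's averaging \cite{Sc} turns this map into a global section. The contraction argument of Section \ref{sec:gaps} is also adapted from \cite[Section 4]{GM}. Related arguments, with oriented gaps between two minimal sets, occur in \cite[Section 6.2]{HP} and \cite{Liu}.

The difficulty is to make the map to the circle continuous. In \cite[Section 5.1]{GM}, Baire's theorem provides a continuity point of the hitting time from one lamination to the other. Limits of center segments are analyzed near that point, and then transported along unstable curves of arbitrary length. This needs a global holonomy lemma and control of the backward iterates of center segments. The result is used to show that the four pieces of a decomposition of $M$ are open or closed.

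The new ingredient here is Lemma \ref{lem:key}, which replaces that analysis by one comparison of durations. It needs no continuity point and only local holonomy. The map to the circle is then read off from a partition into two sets, according to which lamination was visited last.

Two other steps disappear. We do not use completeness of center-stable leaves, that is, the identity $\W^{cs}(x)=\W^s(\W^c(x))$. We also smooth nothing: our section is only topological, which is all that orbit equivalence requires. Hence no extension to a neighborhood of $\Lambda$ is needed, and Theorems A and A$'$ have the same proof. Beyond standard facts on invariant foliations, that proof quotes only dynamical coherence, which is a preliminary in \cite{GM} as well.

\section{Preliminaries}

\subsection{Invariant foliations and quasi-attractors}

See \cite{HPS,CP} for the facts in this subsection. The bundles $E^s$ and $E^u$ integrate to invariant foliations $\W^s$ and $\W^u$, whose leaves are uniformly contracted by forward and backward iteration, respectively. The map $f$ is \emph{dynamically coherent} if $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to invariant foliations $\W^{cs}$ and $\W^{cu}$. Their intersection is then a foliation $\W^c$. The foliations $\W^c$ and $\W^s$ have a uniform local product structure inside the leaves of $\W^{cs}$, as do $\W^c$ and $\W^u$ inside those of $\W^{cu}$. We write $\W^i_R(x)$ for the open ball of radius $R$ about $x$ in the leaf $\W^i(x)$.

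Every non-empty compact $\W^u$-saturated set contains a minimal unstable lamination, and distinct minimal laminations are disjoint. A \emph{quasi-attractor} is a chain recurrence class with a basis of neighborhoods $U$ satisfying $f(\overline U)\subset U$. Quasi-attractors exist, and they are pairwise disjoint, compact and $\W^u$-saturated. So uniqueness of the minimal lamination implies uniqueness of the quasi-attractor.

\subsection{Discretized Anosov flows}

A topological Anosov flow is, in particular, a continuous flow with a continuous nowhere vanishing velocity field. The rest of the definition (see \cite[Section 2.2]{GM}) will not be used directly. We rely instead on the following result; for dimension three see also \cite[Appendix G]{BFFP}.

\begin{thm}[{\cite[Theorem B]{Mar}}]\label{thm:coh}
A discretized Anosov flow $f(x)=\varphi_{\tau(x)}(x)$ is dynamically coherent, and the leaves of $\W^c=\W^{cs}\cap\W^{cu}$ are the orbits of $\varphi_t$.
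\end{thm}

We use transitivity in the following form: some point has the whole space as its $\alpha$-limit set. On the spaces considered here this agrees with the other usual definitions. An attracting basic piece is a compact invariant set on which the flow is transitive and which has arbitrarily small forward invariant neighborhoods.

As in \cite{GM}, the \emph{suspension} of a homeomorphism $g:Y\to Y$ is the flow induced by translation on $(Y\times\R)/(y,s+1)\sim(g(y),s)$. An \emph{orbit equivalence} is a homeomorphism taking oriented orbits to oriented orbits.

\subsection{Sliding center arcs}\label{sec:slide}

Suppose that $f$ is dynamically coherent, and that the leaves of $\W^c$ are the orbits of a continuous flow $\varphi_t$ with continuous nowhere vanishing velocity. The \emph{arc} $(x,t)\in M\times[0,\infty)$ is the path $s\mapsto\varphi_s(x)$, $0\le s\le t$, and $t$ is its \emph{duration}. Arcs carry the topology of $M\times[0,\infty)$. The next lemma is the usual local holonomy.

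\begin{lemma}\label{lem:slide}
Given $L>0$, there are $\delta>0$ and a continuous function $h(x,y,t)$, defined for $x\in M$, $y\in\W^u_\delta(x)$ and $t\in[0,L]$, which is strictly increasing in $t$ and satisfies
$$h(x,y,0)=0,\qquad \varphi_{h(x,y,t)}(y)\in\W^u(\varphi_t(x)).$$
\end{lemma}

\begin{proof}
Local product structure in $\W^{cu}$ gives $\epsilon\in(0,L)$ and $\eta>0$ with two properties. First, for $q\in\W^{cu}_\eta(p)$ there is a unique $s(p,q)\in(-\epsilon,\epsilon)$ with $\varphi_{s(p,q)}(q)\in\W^u_\epsilon(p)$, and it is continuous in $(p,q)$. Second, the discs $\W^u_\epsilon(\varphi_t(p))$, $|t|<2\epsilon$, are pairwise disjoint.

The flow preserves each leaf of $\W^{cu}$, so for small $\delta<\epsilon$ we have $\varphi_t(y)\in\W^{cu}_\eta(\varphi_t(x))$ for all $t\in[0,L]$. Put $h(x,y,t)=t+s(\varphi_t(x),\varphi_t(y))$. This vanishes at $t=0$, is positive at $t=L$, and is injective in $t$ by the second property.
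\end{proof}

We call $(y,h(x,y,t))$ the \emph{slide} of the arc $(x,t)$ to $y$. An arc and its slide visit the same unstable leaves in the same order.

\section{Proof of Theorems A and A$'$}\label{sec:main}

In the two propositions below, $f$ and $\varphi_t$ are as in Section \ref{sec:slide}, and $\Lambda\subset M$ is a non-empty compact $\W^u$-saturated set, invariant under $f$ and $\varphi_t$.

\begin{prop}\label{prop:gaps}
Assume the following.
\begin{enumerate}
\item[(Q)] There are $r,C>0$ such that $f^n(\varphi_{[-r,r]}(z))\subset\varphi_{[-C,C]}(f^n(z))$ for all $z\in M$ and $n\geq0$.
\item[(D)] For every $x\in\Lambda$, the closure of $\W^{cs}(x)$ contains $\Lambda$.
\end{enumerate}
Then there is $L>0$ such that every arc of duration $L$ in $\Lambda$ meets every minimal unstable lamination contained in $\Lambda$.
\end{prop}

\begin{prop}\label{prop:section}
Let $A,A'\subset\Lambda$ be distinct minimal unstable laminations, and suppose that for some $L>0$ both meet every arc of duration $L$ in $\Lambda$. Then $\varphi_t|_\Lambda$ is orbit equivalent to a suspension.
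\end{prop}

\begin{proof}[Proof of Theorems A and A$'$ from the propositions]
Let $\Lambda$ be $M$ or the given attracting basic piece. It is $\W^u$-saturated. Indeed, if $y\in\W^u(x)$ with $x\in\Lambda$, then $f^{-n}(y)$ approaches $\Lambda$, so $y$ lies in every forward invariant neighborhood of $\Lambda$. In particular $\Lambda$ contains a minimal unstable lamination. By Theorem \ref{thm:coh} and the two propositions, uniqueness follows once we check (Q) and (D).

For (Q), take $r=\min\tau$ and $C=\max\tau$. In the time coordinate on the orbit of $z$, the map $f$ reads $G(t)=t+\tau(\varphi_t(z))$. This map is locally injective and $G-\id$ is bounded, so it is an increasing homeomorphism of $\R$. Hence
$$G^n([-r,r])\subset[G^{n-1}(0),G^{n+1}(0)]\subset G^n(0)+[-C,C].$$

For (D), let $x\in\Lambda$. Choose $z\in\Lambda$, with $\alpha$-limit set $\Lambda$ under the flow, so close to $x$ that $\W^u(z)$ meets $\W^{cs}(x)$ at a point $w$. The sets $\varphi_{[0,C]}(f^{-n}(z))$, $n\geq1$, cover the backward orbit of $z$. Since $d(f^{-n}(z),f^{-n}(w))\to0$, they are asymptotic to the sets $\varphi_{[0,C]}(f^{-n}(w))$, which lie in $\W^{cs}(x)$. Thus $\W^{cs}(x)$ accumulates on all of $\Lambda$.
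\end{proof}

\section{Proof of Proposition \ref{prop:gaps}}\label{sec:gaps}

Call a \emph{step} a move from a point $z$ to a point of $\W^s_1(z)$ or of $\varphi_{[-r,r]}(z)$. We claim that there is $N$ such that, for all $x,y\in\Lambda$, one can go from $x$ to $\W^u(y)$ in $N$ steps.

By (D), the leaf $\W^{cs}(x)$ meets $\W^u(y)$. The intersection is transverse, so it persists when $(x,y)$ is perturbed. Compactness of $\Lambda\times\Lambda$ then gives $R$ such that $\W^{cs}_R(x)$ meets $\W^u(y)$ for all $x,y\in\Lambda$. By local product structure, any two sufficiently close points of a center-stable leaf are two steps apart. Subdividing a path of length less than $R$ proves the claim.

Now let $A\subset\Lambda$ be a minimal unstable lamination, and fix $x\in\Lambda$ and $y\in A$. Go from $f^{-n}(x)$ to $\W^u(f^{-n}(y))$ in $N$ steps, and apply $f^n$. This gives points
$$x=z^n_0,\ z^n_1,\ \dots,\ z^n_N\in\W^u(y)\subset A.$$
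The stable steps have been contracted to a length that tends to $0$ with $n$. By (Q), each of the other steps satisfies $z^n_{i+1}\in\varphi_{[-C,C]}(z^n_i)$. Along a subsequence, every $z^n_i$ converges to a point $z_i$, and $z_{i+1}\in\varphi_{[-C,C]}(z_i)$ for all $i<N$. Since $z_0=x$ and $z_N\in A$, the set $\varphi_{[-NC,NC]}(x)$ meets $A$. So $L=2NC$ works. \qed

\section{Proof of Proposition \ref{prop:section}}

The sets $A$ and $A'$ are compact and disjoint, so there is $\kappa>0$ such that no arc of duration less than $\kappa$ meets both. Take $\delta$ from Lemma \ref{lem:slide} for the given $L$.

\subsection{Arcs that start in $A$ and avoid $A'$}

Let $\cS$ be the set of arcs that start in $A$ and do not meet $A'$. It contains $A\times\{0\}$ and is contained in $A\times[0,L]$, so its closure $\overline{\cS}$ is compact. An arc of $\overline{\cS}$ may well meet $A'$. The point is that it cannot then come back to $A$.

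\begin{lemma}\label{lem:key}
No arc of $\overline{\cS}$ visits $A'$ and later visits $A$.
\end{lemma}

\begin{proof}
Call an arc $(x,t)\in\overline{\cS}$ \emph{bad} if $\varphi_a(x)\in A'$ and $\varphi_b(x)\in A$ for some $0\le a\le b\le t$. Bad arcs form a compact set, so the set $B\subset A$ of their initial points is compact.

Since $A$ and $A'$ are $\W^u$-saturated, sliding preserves $\cS$. It also preserves $\overline{\cS}$: if $x_n\to x$, any $y\in\W^u_\delta(x)$ is a limit of points $y_n\in\W^u_\delta(x_n)$, and $h$ is continuous. Therefore slides of bad arcs are bad, and $\W^u_\delta(x)\subset B$ for every $x\in B$. Thus $B$ is $\W^u$-saturated. By minimality, either $B=\emptyset$ or $B=A$.

Let $\ell$ be the supremum of the durations of arcs in $\cS$. It also bounds the durations in $\overline{\cS}$. Choose $(x,t)\in\cS$ with $t>\ell-\kappa$. An arc starting at $x$ needs time more than $t$ to reach $A'$, and then time at least $\kappa$ to return to $A$. A bad arc starting at $x$ would therefore have duration greater than $\ell$. So $x\notin B$, and $B=\emptyset$.
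\end{proof}

Define $\cS'$ by exchanging $A$ and $A'$; the lemma holds for it symmetrically. Let $P$ and $P'$ be the sets of final points of arcs in $\cS$ and $\cS'$. A point of $\Lambda$ lies in $P$ or in $P'$ according to whether its last visit to $A\cup A'$, among times $t\le0$, is in $A$ or in $A'$. In particular $\Lambda=P\sqcup P'$.

\begin{lemma}\label{lem:Z}
There are compact sets $Z,Z'$ with $A\subset Z\subset P$, $A'\subset Z'\subset P'$ and $\overline P\cap\overline{P'}\subset Z\cup Z'$.
\end{lemma}

\begin{proof}
Let $Z'$ consist of $A'$ together with the final points of those arcs of $\overline{\cS}$ that meet $A'$. This set is compact, and $Z'\subset P'$ by Lemma \ref{lem:key}. Every point of $\overline P$ ends an arc of $\overline{\cS}$, which either belongs to $\cS$ or meets $A'$. Hence $\overline P\cap P'\subset Z'$. Defining $Z$ symmetrically, we get $Z\subset P$ and $\overline{P'}\cap P\subset Z$.
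\end{proof}

\subsection{From the partition to a suspension}

The compact sets $Z$ and $Z'$ are disjoint. Choose a continuous function $\theta:\Lambda\to[0,\frac12]$ equal to $0$ on $Z$ and to $\frac12$ on $Z'$. Define $\rho:\Lambda\to\R/\Z$ by
$$\rho=\theta\ \text{ on }\overline P,\qquad \rho=-\theta\ \text{ on }\overline{P'}.$$
By Lemma \ref{lem:Z} the two formulas agree modulo $1$ on $\overline P\cap\overline{P'}$, so $\rho$ is continuous. Let $\Delta:\Lambda\times\R\to\R$ be the continuous function determined by $\Delta(x,0)=0$ and $\rho(\varphi_t(x))=\rho(x)+\Delta(x,t)$ modulo $1$. It satisfies $\Delta(x,t+s)=\Delta(x,t)+\Delta(\varphi_t(x),s)$. Setting $T=2L$, we claim that
\begin{equation}\label{eq:wind}
\Delta(x,T)\geq\tfrac12\qquad\text{for all }x\in\Lambda.
\end{equation}

Let $t_0\le0$ be a time at which the orbit of $x$ is in $A$. Let $t_1$ be its next visit to $A'$, then $t_2$ its next visit to $A$, and so on, so that $\kappa\le t_{i+1}-t_i\le L$. During $[t_i,t_{i+1})$ the orbit is in $P$ for even $i$ and in $P'$ for odd $i$. So $\rho$ moves from $0$ to $\frac12$ within one half of the circle, then from $\frac12$ to $1$ within the other half, and so on. The lift of $t\mapsto\rho(\varphi_t(x))$ that vanishes at $t_0$ therefore maps $[t_i,t_{i+1}]$ into $[\frac i2,\frac{i+1}2]$. If $0\in[t_i,t_{i+1})$, then $t_{i+2}\le T$. The lift is then at most $\frac{i+1}2$ at time $0$ and at least $\frac{i+2}2$ at time $T$, which proves \eqref{eq:wind}.

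We finish with Schwartzman's averaging. Define $\lambda:\Lambda\to\R/\Z$ by
$$\lambda(x)=\rho(x)+\frac1T\int_0^T\Delta(x,s)\,ds .$$
The cocycle identity gives $\lambda(\varphi_t(x))=\rho(x)+\frac1T\int_t^{t+T}\Delta(x,s)\,ds$, and hence
$$\lambda(\varphi_t(x))=\lambda(x)+\sigma(x,t),\qquad\text{where}\quad\sigma(x,t)=\frac1T\int_0^t\Delta(\varphi_s(x),T)\,ds .$$
By \eqref{eq:wind}, $\sigma$ is the integral along orbits of a positive continuous function. So the formula $\psi_{\sigma(x,t)}(x)=\varphi_t(x)$ defines a continuous flow on $\Lambda$ with the same oriented orbits, and $\lambda\circ\psi_s=\lambda+s$.

Put $Y=\lambda^{-1}(0)$ and $g=\psi_1|_Y$. The map $(y,s)\mapsto\psi_s(y)$ induces a continuous bijection, hence a homeomorphism, from the compact space $(Y\times\R)/(y,s+1)\sim(g(y),s)$ onto $\Lambda$. It conjugates the suspension of $g$ to $\psi_s$. \qed

\medskip
This completes the proof of Theorems A and A$'$, and of Corollary \ref{cor}.

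\section{Proof of Theorem B}

By \cite[Theorem 1]{BoBo}, a partially hyperbolic diffeomorphism with an invariant uniformly compact center foliation $\W^c$ is dynamically coherent, with $\W^c=\W^{cs}\cap\W^{cu}$. Let $\hat M$ be $M$ if $E^c$ is orientable, and the double cover orienting $E^c$ otherwise. Lift $f$ and the foliations to the connected manifold $\hat M$, and let $\varphi_t$ be the unit speed center flow there. We apply Section \ref{sec:main} with $\Lambda=\hat M$. Condition (Q) holds because center leaves have bounded length.

To check (D), we first show that a non-empty compact $f$-invariant $\W^{cs}$-saturated set $K\subset M$ equals $M$. By transitivity there is a point $z$ whose center leaf has $\alpha$-limit set $M/\W^c$, and which is so close to $K$ that $\W^u(z)$ meets $K$. Then $d(f^{-n}(z),K)\to0$. Since $K$ is center-saturated and center leaves have bounded length, the whole leaves $\W^c(f^{-n}(z))$ approach $K$. Thus $K=M$.

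Next, $\W^{cs}$ has finitely many minimal sets in $\hat M$. By compactness there is $m$ such that any $m$ points include two, $p$ and $q$, for which $\W^u_1(p)$ meets $\W^{cs}(q)$. Suppose that $K_1,\dots,K_m$ are distinct minimal sets. For each $n\geq0$, two of the sets $f^n(K_i)$ are joined by an unstable curve of length less than $1$. Applying $f^{-n}$ and letting $n\to\infty$ gives $\min_{i\neq j}d(K_i,K_j)=0$, which is impossible.

The union of these minimal sets is therefore compact, and it is invariant under $f$ and the deck group. So it is the preimage of a set $K$ as above, and equals $\hat M$. By connectedness $\hat M$ is itself minimal, which is (D).

If $M$ contained two minimal unstable laminations, so would $\hat M$. By Propositions \ref{prop:gaps} and \ref{prop:section}, $\varphi_t$ would be orbit equivalent to the suspension of some $g:Y\to Y$. Between successive returns to the compact set $Y\times\{0\}$, an orbit crosses the disjoint compact set $Y\times\{\frac12\}$, so each return takes a definite center length. The periods of $g$ are therefore bounded, and $g^k=\id$ for some $k\geq1$. Then $Y\times\R/k\Z\to\hat M$ is a finite covering under which $\W^c$ lifts to the circles $\{y\}\times\R/k\Z$. This contradicts the assumption that $\W^c$ is not virtually trivial. \qed

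\end{document}
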